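\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title[Spherical 3-distance 5-designs]{\bf Dimensions and cardinalities of spherical 3-distance 5-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
It is conjectured that a spherical 3-distance 5-design in dimension $n \geq 3$ is either tight or derived from a tight 7-design. We prove that the design has the conjectured parameters whenever $n+2$ or $n+5$ is squarefree, and that only $O(X^{2/3}\log^2 X)$ dimensions $n \leq X$ can contain a 3-distance 5-design. In particular, the conjecture holds in almost all dimensions. In every dimension, a design with other parameters must have cardinality between constant multiples of $n^{11/5}$ and $n^{26/9}$.
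\end{abstract}

\maketitle

\section{Introduction}

We study finite nonempty subsets $C$ of the unit sphere $\mathbb{S}^{n-1} \subset \mathbb{R}^n$, where $n \geq 3$. Such a set is an {\it $s$-distance set} if the inner product takes exactly $s$ values on its pairs of distinct points. The following notion is due to Delsarte--Goethals--Seidel \cite{DGS}.

\begin{definition}
The set $C$ is a {\it spherical $t$-design} if every polynomial of degree at most $t$ has the same average over $C$ as over $\mathbb{S}^{n-1}$.
\end{definition}

The $s$-distance $(2s-1)$-designs have strong extremal properties. Levenshtein \cite{Lev} showed that they are maximal codes, and Cohn--Kumar \cite{CK}, who named them {\it sharp configurations}, showed that they are universally optimal. Our subject is the case $s=3$, where the bounds of \cite{DGS} read
\begin{equation} \label{dgs}
n(n+1) \leq |C| \leq \frac{n(n+1)(n+5)}{6}.
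\end{equation}

Two families of parameters are known. The first consists of the {\it tight} 5-designs, which attain the lower bound in \eqref{dgs}. For them either $n=3$ and $C$ is the icosahedron, or $n+2$ is a square. Further restrictions were obtained in \cite{BMV,NV,Xu}. The second family comes from the nearest neighbours of a point in a tight 7-design. Here, for an integer $\ell \geq 2$, the dimension, the cardinality and the inner products are
\begin{equation} \label{derived}
n=3\ell^2-5, \quad |C|=\frac{\ell^4 n}{2}, \quad \left\{ \frac{1}{\ell+1},\ -\frac{1}{\ell^2-1},\ -\frac{1}{\ell-1} \right\}.
\end{equation}
We call a 3-distance 5-design {\it exceptional} if it is not tight and does not satisfy \eqref{derived}.

Bannai--Bannai--Xiang--Yu--Zhu \cite{BBXYZ} recorded the folklore conjecture that every 3-distance 5-design with $n \geq 3$ is tight or is derived from a tight 7-design. Boyvalenkov--Safaei \cite{BS} proved that $n$ divides $2|C|$ and checked by computer that there are no exceptional designs for $n \leq 1000$. Boyvalenkov--Nozaki--Safaei \cite{BNS} showed that the inner products are rational unless $C$ is the icosahedron. Designs coming from $P$- and $Q$-polynomial schemes were studied in \cite{LMMST}. To our knowledge, the conjecture has so far been verified in finitely many dimensions only.

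In this paper we relate the problem to the largest squares $A^2$ and $B^2$ which divide $n+2$ and $n+5$, respectively. We prove that every 3-distance 5-design satisfies $n+2<4A^2B^3$. Hence no such design exists outside a set of $O(X^{2/3}\log^2X)$ dimensions $n \leq X$. For an exceptional design we prove that both $A$ and $B$ grow like powers of $n$, that neither of them equals 1, and that $n^{11/5} \ll |C| \ll n^{26/9}$. We do not prove the whole conjecture; Remark \ref{rem:open} describes what is left.

In Section 2 we express the parameters by three coprime integers and collect integrality conditions. In Section 3 these conditions are examined one prime at a time, which leads to six divisibility relations. Section 4 compares the sizes of the two sides of each relation and draws the consequences.

\section{Rational parameters and integrality conditions}

Throughout Sections 2 and 3, $C \subset \mathbb{S}^{n-1}$ is a 3-distance 5-design which is not tight, and $a,b,c$ are its inner products in any order. We define $M$, $T$ and $w$ by
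\[ M=n+2, \qquad T=\frac{2|C|}{n}, \qquad |C|=\frac{n(n+3)}{2}+w\,\frac{n(n-1)}{2}. \]
Using \eqref{dgs}, we have
\begin{equation} \label{Tw}
T=M+1+w(M-3), \qquad 1<w \leq \frac{M+2}{3} < \frac{M}{2}.
\end{equation}
Let $F(t)=(t-a)(t-b)(t-c)=t^3-s_1t^2+s_2t-s_3$. This polynomial is known \cite{Lev,BS}, and we rederive it in the present notation.

\begin{lemma} \label{lem:cubic}
We have
\[ s_1=-\frac1w, \qquad s_2=\frac{2-3w}{Mw}, \qquad s_3=\frac{1}{Mw}, \qquad F(1)=Ts_3. \]
\end{lemma}

\begin{proof}
Fix $\xi \in C$ and let $t=\langle \xi,\zeta \rangle$, where $\zeta$ runs over $C$. The averages of $t,t^2,\ldots,t^5$ are $0$, $1/n$, $0$, $3/(nM)$, $0$. The polynomials $(1-t)F(t)$ and $t(1-t)F(t)$ vanish on $C$, so
\[ s_1+s_2+ns_3=-\frac3M=\frac{3s_1}{M}+s_2+s_3. \]
Thus $s_1=-Ms_3$ and $s_2=2s_3-3/M$. Averaging $F$ gives $F(1)=|C|(-s_1/n-s_3)=Ts_3$. We also have $F(1)=1-3/M+(M+1)s_3$, and \eqref{Tw} now gives $Mws_3=1$.
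\end{proof}

It follows that the discriminant of $F$ is
\begin{equation} \label{disc}
-F'(a)F'(b)F'(c)=\frac{4D}{M^3w^4}, \quad D:=M^2+(9w^2-12w+1)M+w(3w-2)^3.
\end{equation}

\begin{theorem}[{\cite[Theorem 3.2]{BNS}}] \label{thm:rat}
The inner products of a spherical $3$-distance $4$-design in dimension $n \geq 3$ are rational, unless the design is the icosahedron.
\end{theorem}

In our situation the reason is short. By \cite{DGS}, $C$ carries an association scheme whose primitive idempotents have ranks $1$, $n$, $(n+2)(n-1)/2$ and $wn(n-1)/2$. Galois conjugation permutes these idempotents and preserves ranks (see \cite{MW}). It therefore fixes the only one of rank $n$, which is $n/|C|$ times the Gram matrix of $C$.

We can now write $(a,b,c)=\lambda(x,y,z)$, where $\lambda \in \mathbb{Q}$ and $x,y,z$ are integers with $\gcd(x,y,z)=1$. Put
\begin{gather*}
e=x+y+z, \qquad P=xyz, \qquad S=e(xy+yz+zx)-3P, \\
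\Delta=(x-y)(y-z)(z-x), \qquad \Pi=(x+y)(y+z)(z+x)=S+2P, \\
Q=(2x-y-z)(2y-z-x)(2z-x-y)=2e^3-9S, \\
G_x=S-2eyz, \qquad G_y=S-2ezx, \qquad G_z=S-2exy.
\end{gather*}
Lemma \ref{lem:cubic} gives $\lambda e=-1/w$, $\lambda^3P=1/(Mw)$ and $\lambda^3S=-2/(Mw^2)$. Hence $ePS \neq 0$ and
\begin{equation} \label{param}
\lambda=\frac{S}{2eP}, \qquad w=-\frac{2P}{S}, \qquad M=-\frac{4e^3P}{S^2}, \qquad T=-\frac{G_xG_yG_z}{S^3}.
\end{equation}
In particular $w-1=-\Pi/S$, so $\Pi \neq 0$. The following identities are checked by expansion:
\begin{align}
G_y&=x(y-z)(x+y)+z(y-x)(y+z), \label{Gy}\\
G_z&=(y+z)\bigl(2y(z-x)+z(x-y)\bigr)+x(z-y)(x-y), \label{Gz}\\
S(3w+1)&=x(y-z)^2+y(z-x)^2+z(x-y)^2, \label{3w}\\
27S^2(M+3)&=Q^2-8e^3Q+12e^4\bigl((x-y)^2+(x-z)(y-z)\bigr). \label{M3}
\end{align}
We shall estimate the three rational numbers
\begin{equation} \label{Psi}
\Psi=\frac{2D}{(w-1)w^3}=-\frac{\Delta^2e^3}{\Pi P^2}, \qquad
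\Theta=\frac{T^2}{w(w-1)\Psi}, \qquad J=\frac Mw-9=\frac QS.
\end{equation}
The first two are positive, and the third detects the family \eqref{derived}.

\begin{lemma} \label{lem:J}
If $J=0$, then $C$ has the parameters \eqref{derived}.
\end{lemma}

\begin{proof}
Since $Q=0$, the inner products have the form $b$, $b \pm d$ with $d>0$. Lemma \ref{lem:cubic} with $w=M/9$ gives $b=-3/M$ and $d^2=3(M+3)/M^2$. As $d$ is rational, $M+3=3\ell^2$ for an integer $\ell \geq 2$. Then $d=\ell/(\ell^2-1)$, and $T=\ell^4$ by \eqref{Tw}.
\end{proof}

We turn to integrality. The number $K$ below is a generalized Larman--Rogers--Seidel ratio \cite{LRS,Noz}, and the statement about $T$ is from \cite{BS}. The number $W$ comes from the intersection numbers of the scheme, which were used in \cite{BS} to exclude two individual parameter sets.

\begin{lemma} \label{lem:int}
The numbers $T$ and $M\Theta/2$ are integers. So are, for every ordering of $x,y,z$, the numbers
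\[ K=\frac{yz\,G_yG_z}{S^2(x-y)(x-z)}, \qquad
W=\frac{TP\,(y^2-z^2)\bigl(e^2(y+z)-S\bigr)}{eS\,(x-y)^2(x-z)^2}. \]
\end{lemma}

\begin{proof}
Let $L$ be the matrix obtained by applying $(t-b)(t-c)/F'(a)$ to each entry of the Gram matrix of $C$. Its off-diagonal entries are 0 or 1, and its diagonal entries equal $(1-b)(1-c)/F'(a)=K$. Its columns are restrictions of quadratic polynomials on the sphere, so its rank is at most $n(n+3)/2<|C|$. Thus $-K$ is a rational eigenvalue of an integer matrix. Therefore $K$ is an integer and $L$ is an integer matrix. By \eqref{disc}, the product of the three values of $K$ is $F(1)^2/(F'(a)F'(b)F'(c))=-M\Theta/2$.

Since $C$ is a 4-design, the entry of $L^2$ at a pair with inner product $u$ is
\[ \frac{|C|}{F'(a)^2}\left( \frac{1+2u^2}{nM}+\frac{(b+c)^2u+2bc}{n}+b^2c^2 \right). \]
The difference between the entries for $u=b$ and $u=c$ is the integer
\[ \frac{T(b^2-c^2)\bigl(2+M(b+c)\bigr)}{2MF'(a)^2}, \]
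which equals $W$ by \eqref{param}.

Finally, the 4-design property shows that the values on $C$ of a nonzero harmonic quadratic form give an eigenvector of $L$ with eigenvalue $T/(MF'(a))$. This eigenvalue is an integer, and so is the product $-T^3w^4/(4D)$ of its three values. Suppose that a prime $p$ divides the denominator of $T$. Then $p$ divides the denominator of $w$ by \eqref{Tw}. Hence $D/w^4 \in \mathbb{Z}[1/w]$ is $p$-integral, and so is $T^3$, a contradiction.
\end{proof}

From now on $p$ is a prime and $v$ is the $p$-adic valuation. A {\it unit} is a rational number of valuation zero.

\begin{lemma} \label{lem:e}
The integer $e$ divides $S$ and $3P$.
\end{lemma}

\begin{proof}
The two claims are equivalent. Suppose that $v(e)>v(S)$ for some $p$. Then $v(S)=v(3P)$, and each of $G_x$, $G_y$, $G_z$ and $e^2(y+z)-S$ has valuation $v(S)$. In particular, $T$ is a unit.

At most one of $x,y,z$ is divisible by $p$. If there is one, we call it $z$. Otherwise we choose the ordering so that $v(y-z)$ is the least valuation of a difference. In both cases $y+z=e-x$ is a unit and $v(y-z) \leq v(x-y)$. Therefore $v(W) \leq v(P)-v(e)<0$, contrary to Lemma \ref{lem:int}.
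\end{proof}

\section{The divisibility relations}

Let $A$ and $B$ be the largest positive integers with $A^2 \mid n+2$ and $B^2 \mid n+5$. Put $k=M/A^2$, so that $v(k) \in \{0,1\}$ is the parity of $v(M)$. For rationals $\alpha \neq 0$ and $\beta$, we write $\alpha \mid \beta$ if $\beta/\alpha$ is an integer.

\begin{theorem} \label{thm:div}
Every $3$-distance $5$-design which is not tight satisfies
\begin{align*}
&\text{\rm (a)}\ \ k^2\Psi \mid 486B^6, && \text{\rm (b)}\ \ w\Psi \mid 18B^6, \\
&\text{\rm (c)}\ \ (k^2\Psi)^3 \mid 216J^6T, && \text{\rm (d)}\ \ w\Psi \mid 108(3w+1)^3\Theta, \\
&\text{\rm (e)}\ \ (w\Psi)^3 \mid 16J^6\Theta, && \text{\rm (f)}\ \ w \mid M^2(M+1).
\end{align*}
\end{theorem}

The proof occupies this section. Fix $p$ and put $\delta=v(2)$. By \eqref{param} and \eqref{Psi},
\begin{equation} \label{val}
\begin{gathered}
v(M)=2\delta+3v(e)+v(P)-2v(S) \geq 0, \qquad v(w)=\delta+v(P)-v(S), \\
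v(\Psi)=2v(\Delta)+3v(e)-v(\Pi)-2v(P).
\end{gathered}
\end{equation}
We shall show that one of the seven rows below applies. The nonnegative integers $r,f,m,h$ are defined in the corresponding subsections.
\[
\begin{array}{c|cc|ccc}
\text{Case} & v(k^2\Psi) \leq & v(w\Psi) \leq & v(J) \geq & v(3w+1) \geq & v(\Theta) \geq \\ \hline
1 & 6r-\delta & 6r-\delta & 3r-\delta & 2r-\delta & \delta \\
2 & 6r+5 & 6r+2 & 3r+2 & 2r & -1 \\
3 & 0 & \delta & 0 & 0 & -\delta \\
4 & \delta & \delta-f & 0 & -f & 2f-\delta \\
5 & 5 & 3-f & 2 & 1-f & 2f-3 \\
6 & -3m & -2m & -m & 0 & 0 \\
7 & 2h-5m-\delta & 2h-4m-\delta & -m & 0 & 2h+2m+3\delta
\end{array}
\]
We shall also see that
\begin{itemize}
\item $v(B) \geq r$ in Cases 1 and 2;
\item $p=3$ in Cases 2 and 5, and $f \geq 1$ in Case 5;
\item $h \leq 2m+\delta$ and $v(T) \geq 2h-m+\delta$ in Case 7.
\end{itemize}
Together with $v(T) \geq 0$, these facts give (a)--(e) at $p$ by direct substitution. Relation (f) is trivial at $p$ when $v(w) \leq 0$, and we verify it in the remaining Cases 3, 6 and 7.

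\subsection{The primes which divide none of $x,y,z$}

Choose the ordering so that $h=v(x-y)$ is the largest valuation of a difference, and put $r=v(x-z)=v(y-z)$. Then $r \geq \delta$, $v(\Pi) \geq 3\delta$ and $v(S)=v(\Pi-2P) \geq \delta$. We claim that
\begin{equation} \label{claim}
2v(\Delta)-v(\Pi)=2h+4r-v(\Pi) \leq 6r-\delta.
\end{equation}
This is clear if $h \leq r+\delta$. Let $h>r+\delta$. Then $v(x+y)=\delta$, and $v(G_y)=r+\delta$ by \eqref{Gy}. The integrality of $K$ now gives $v(G_z) \geq h+\delta$. In \eqref{Gz}, the last term has valuation $h+r \geq h+\delta$ and the coefficient of $y+z$ has valuation $r+\delta$. Hence $v(y+z) \geq h-r$, and also $v(x+z) \geq h-r$. Thus $v(\Pi) \geq \delta+2(h-r)$, which proves \eqref{claim}.

{\sl Case 1.} $v(e)=0$. By \eqref{val} and \eqref{claim} we have $v(S)=\delta$, $v(M)=v(w)=0$ and $v(\Psi) \leq 6r-\delta$. The bound for $J$ follows from $v(Q) \geq 3r$, the bound for $3w+1$ from \eqref{3w}, and the bound for $\Theta$ from the integrality of $M\Theta/2$. If $r>0$, then $p \neq 3$ because $e$ is a unit. The right-hand side of \eqref{M3} has valuation at least $2r+2\delta$, so $v(M+3) \geq 2r$. Thus $v(B) \geq r$.

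{\sl Case 2.} $v(e)>0$. Lemma \ref{lem:e} gives $p=3$, $v(e)=1$ and $v(S) \geq 1$. By \eqref{val} we get $v(S)=v(M)=1$ and $v(w)=-1$. Moreover $x \equiv y \equiv z \pmod 3$, so $\Pi$ is a unit. Then \eqref{claim} forces $h=r$, and $v(\Psi)=6r+3$.

The units $3^{-r}(x-y)$, $3^{-r}(y-z)$, $3^{-r}(z-x)$ have sum zero, so they are congruent modulo 3. Therefore $v(Q) \geq 3r+3$, and the right-hand side of \eqref{3w} has valuation at least $2r+1$. Also $v(\Theta) \geq -v(M)=-1$. The right-hand side of \eqref{M3} has valuation at least $2r+5$, and again $v(B) \geq r$.

\subsection{The primes which divide one of $x,y,z$}

Let $m=v(z)>0$, and let $x$ and $y$ be units. Put $\varepsilon=v(e)$ and $h=v(x-y)$. Then $xy+yz+zx$ is a unit and
\begin{equation} \label{one}
v(\Psi)=2h+3\varepsilon-v(x+y)-2m, \quad v\bigl((w-1)\Psi\bigr)=2h+3\varepsilon-v(S)-2m.
\end{equation}
Lemma \ref{lem:e} gives $\varepsilon \leq m+v(3)$.

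{\sl Case 3.} $\varepsilon<m$. Put $g=m-\varepsilon$. We have $v(x+y)=\varepsilon$ and, modulo $p^{\varepsilon+1}$,
\[ S \equiv G_x \equiv G_y \equiv -G_z \equiv exy, \qquad e^2(y+z)-S \equiv ey^2. \]
So $T$ is a unit and $v(W)=g-2h \geq 0$. Hence the even number $v(\Psi)=2h-2g$ is at most $-g$, and therefore at most $-2$. Further, $v(w)=g+\delta>0$ and $v(M)=2\delta+\varepsilon+m \geq v(w)$. In particular $w-1$ is a unit and $v(\Theta)=-v(w\Psi)$. This gives the third row and (f).

{\sl Case 4.} $\varepsilon=m$. Both $x+y=e-z$ and $S$ have valuation at least $m+\delta$. It follows that $h=\delta$ and $f:=-v(w) \geq 0$. By \eqref{val}, $v(M)$ is even. By \eqref{one}, $v(\Psi) \leq \delta$ and $v((w-1)\Psi)=\delta-f$. This gives the fourth row.

{\sl Case 5.} $p=3$ and $\varepsilon=m+1$. Now $v(x+y)=m$, $h=0$ and $v(S) \geq m+1$, so $f:=-v(w) \geq 1$. By \eqref{val}, $v(M)$ is odd, whence $v(M/w) \geq 2$. By \eqref{one}, $v(\Psi)=3$ and $v((w-1)\Psi)=3-f$. This gives the fifth row.

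\subsection{The primes which divide two of $x,y,z$}

Let $0<m=v(x) \leq m'=v(y)$ and $h=v(x-y)$. Then $z$ and $e$ are units, and
\begin{equation} \label{two}
S=z^2(x+y)+z(x^2+y^2)+xy(x+y)
\end{equation}
is divisible by $p$. The integrality of $W$ reads
\begin{equation} \label{Wtwo}
v(T) \geq 2h+v(S)-m-m'.
\end{equation}

{\sl Case 6.} $m<m'$. Here $h=v(x+y)=v(S)=m$. Thus
\[ v(M)=2\delta+m'-m, \qquad v(w)=\delta+m', \qquad v(\Psi)=-m-2m'. \]
Both $M$ and $w$ have positive valuation, so $w-1$ and $T$ are units by \eqref{Tw}. This gives the sixth row. From \eqref{Wtwo} we get $m' \geq 2m$. Hence $v(w) \leq 2v(M)$, which gives (f).

{\sl Case 7.} $m=m'$. We have $v(x+y) \geq m+\delta$, and the last two terms of \eqref{two} have valuation at least $2m+\delta$. Since $v(M) \geq 0$, it follows that $v(S)=v(x+y)=m+\delta$. Thus
\[ v(M)=0, \qquad v(w)=m, \qquad v(\Psi)=2h-5m-\delta. \]
We also have $v(G_z)=m+\delta$, so the integrality of $K$ gives $v(G_y) \geq h$. The two terms of \eqref{Gy} have valuations $2m+\delta$ and $h$. Therefore $h \leq 2m+\delta$.

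By \eqref{Wtwo}, $v(T) \geq 2h-m+\delta$, and the seventh row follows. Finally, $h \geq m$ implies $v(T) \geq m$. Hence $M+1=T-w(M-3)$ has valuation at least $m$, which gives (f).

This completes the proof of Theorem \ref{thm:div}. \qed

\section{Consequences for dimensions and cardinalities}

We first bound $\Psi$ from below.

\begin{lemma} \label{lem:real}
If $C$ is not tight, then
\[ \Psi>\frac{2(M-1)^2}{(w-1)w^3}+\frac{27}{2}>\frac{2M^2}{w^4}+\frac{27}{2}
\quad \text{and} \quad
\Psi \geq \frac{2(3w+1)^2(3w-2)}{w^3}>32. \]
\end{lemma}

\begin{proof}
Completing the square gives
\[ 4D=Y^2+(w-1)(3w+1)^3, \qquad Y=2M-3+(3w-2)^2. \]
By \eqref{Tw} we have $Y>2(M-1)$ and $(1-1/M)^2>1-1/w$, which proves the first chain of inequalities. Since $M \geq 3w-2$, we also have $Y \geq 3(3w+1)(w-1)$. Hence
\[ \Psi \geq \frac{2(3w+1)^2(3w-2)}{w^3}=54-\frac{18}{w^2}-\frac{4}{w^3}>32. \qedhere \]
\end{proof}

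We can now prove the main result.

\begin{theorem} \label{thm:main}
Let $C \subset \mathbb{S}^{n-1}$, $n \geq 3$, be a $3$-distance $5$-design with $|C|=n(n+3)/2+wn(n-1)/2$. Let $A^2$ and $B^2$ be the largest squares dividing $n+2$ and $n+5$, respectively.
\begin{enumerate}
\item[(i)] We have $n+2<4A^2B^3$.
\item[(ii)] If $C$ is not tight, then $n+2<\frac32B^{12}$ and $n+1<84w^5$. Moreover, the numerator of $w$ divides $(n+2)^2(n+3)$ and its denominator divides $n-1$.
\item[(iii)] If $C$ is exceptional, then also $n+2<5A^8$ and $w<1+(n+2)^{8/9}$.
\end{enumerate}
\end{theorem}

\begin{proof}
A tight design has $n=3$ or $n+2=A^2$, so it satisfies (i). Let $C$ not be tight. We use Theorem \ref{thm:div}, Lemma \ref{lem:real}, and the inequality $T<2(M-1)w$, which follows from \eqref{Tw}.

(i) By (a) we have $32k^2<486B^6$. Hence $k<4B^3$.

(ii) By (b) and the inequality of arithmetic and geometric means,
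\[ 18B^6 \geq w\Psi>\frac{2M^2}{w^3}+3\cdot\frac{9w}{2} \geq \sqrt{216M}, \]
so $M<\frac32B^{12}$. By (d),
\[ \frac{4(M-1)^4}{w^5}<w^2(w-1)\Psi^2 \leq 108(3w+1)^3T^2<108 \cdot 256\,(M-1)^2w^5. \]
Thus $(M-1)^2<6912w^{10}$, and $M-1<84w^5$. The claim about the numerator is (f). The claim about the denominator follows from \eqref{Tw}, since $T$ is an integer.

(iii) By Lemma \ref{lem:J} we have $J \neq 0$. Since $|M-9w|<4M$, relation (e) gives
\[ 2^{20}w^4(w-1)<w^4(w-1)\Psi^4 \leq 16J^6T^2<2^{18}M^8/w^4. \]
Hence $(w-1)^9<M^8$. Relation (c) gives
\begin{equation} \label{cineq}
6A^4T^{1/3} \geq \frac{M^2w^2\,\Psi}{(M-9w)^2}.
\end{equation}

Suppose first that $9w \leq 2M$, and write $w=\sigma\sqrt{M}$. Then $|M-9w| \leq M$, so the right-hand side of \eqref{cineq} exceeds
\[ M\left(\frac{2}{\sigma^2}+\frac{27\sigma^2}{2}\right)>10M\max(1,\sigma^2) \geq 10M\sigma^{1/3}. \]
Since $T<2M^{3/2}\sigma$, we obtain $A^4>\sqrt{M}$.

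Suppose now that $9w>2M$. Then $w>10/9$ and $0<9w-M \leq 2(3w+1)$. So the right-hand side of \eqref{cineq} is at least $M^2(3w-2)/(2w)>3M^2/5$. By \eqref{dgs}, $T \leq (M-1)(M+3)/3<M^2/2$. Therefore $A^4>M^{4/3}/8$. As $M \geq 5$, this implies $A^8>M/5$.
\end{proof}

Taking $B=1$ in (ii) and $A=1$ in (iii), we obtain the following classification.

\begin{corollary} \label{cor:sqfree}
Let $C \subset \mathbb{S}^{n-1}$, $n \geq 3$, be a $3$-distance $5$-design. If $n+5$ is squarefree, then $C$ is tight. If $n+2$ is squarefree, then $C$ is the icosahedron or has the parameters \eqref{derived}.
\end{corollary}

The two parameter sets which required separate treatment in \cite{BS} have $n=341$ and $n=638$. Both are excluded by Corollary \ref{cor:sqfree}.

The conjectured families have cardinalities of orders $n^2$ and $n^3$. The bounds on $w$ separate them from all other parameters by powers of $n$.

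\begin{corollary} \label{cor:window}
There are absolute constants $c_1,c_2>0$ with the following properties. A $3$-distance $5$-design with $|C| \leq c_1n^{11/5}$ is tight, and one with $|C| \geq c_2n^{26/9}$ has the parameters \eqref{derived}.
\end{corollary}

We finally count the dimensions allowed by Theorem \ref{thm:main}(i). The division into two ranges is classical in the study of pairs of squarefree numbers and goes back to Estermann \cite{Est}.

\begin{corollary} \label{cor:count}
The number of dimensions $n \leq X$ which contain a $3$-distance $5$-design is $O(X^{2/3}\log^2X)$. For every $\epsilon>0$, the number of pairs $(n,|C|)$ arising from these designs is $O_\epsilon(X^{2/3+\epsilon})$.
\end{corollary}

\begin{proof}
It suffices to count the dimensions with $X/2<n \leq X$. Write $n+2=kA^2$ and $n+5=k'B^2$, so that
\begin{equation} \label{pell}
k'B^2-kA^2=3.
\end{equation}
Then $\gcd(A,B)=1$, and $AB>X^{1/3}/2$ by Theorem \ref{thm:main}(i).

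A given pair $(A,B)$ occurs for at most $X/(AB)^2+1$ dimensions. Summing over $X^{1/3}/2<AB \leq X^{2/3}$ gives $O(X^{2/3}\log X)$.

If $AB>X^{2/3}$, then $kk'=O(X^{2/3})$, which leaves $O(X^{2/3}\log X)$ pairs $(k,k')$. We have $kk' \geq 3$. Indeed, $kk'=1$ would give $n=-1$, and $kk'=2$ would force $3$ to divide both $A$ and $B$. Every positive solution of \eqref{pell} satisfies
\[ 0<\frac BA-\sqrt{\frac{k}{k'}}<\frac{3}{2\sqrt{kk'}A^2}. \]
For two solutions with $A_1<A_2$, the reduced fractions $B_i/A_i$ differ by at least $1/(A_1A_2)$. Hence $A_2>2A_1/\sqrt3$. Each pair $(k,k')$ therefore occurs for $O(\log X)$ dimensions, which proves the first claim.

By Theorem \ref{thm:main}(ii) and the divisor bound, each dimension allows $O_\epsilon(n^\epsilon)$ values of $w$. This proves the second claim.
\end{proof}

\begin{remark} \label{rem:open}
Two parts of the conjecture remain open. First, we do not exclude exceptional designs for which both $n+2$ and $n+5$ have large square factors and $|C|$ lies between the bounds of Corollary \ref{cor:window}. The conjecture predicts the exponent $1/2$ in place of $2/3$ in Corollary \ref{cor:count}. Second, as in \cite{BS}, we identify the family \eqref{derived} by its parameters. We do not show that every design with these parameters extends to a tight 7-design.
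\end{remark}

\end{document}
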